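\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{intro-flag}{Theorem \ref{flag}}
\newtheorem*{intro-growth}{Theorem \ref{growth}}

\DeclareMathOperator{\gt}{gt}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\height}{ht}
\newcommand{\Rs}{\mathcal{R}_s}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Symbolic Rees algebras in degree $n-d$]{Symbolic Rees algebras of squarefree monomial ideals generated in degree $n-d$}
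\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\subset K[x_1,\dots,x_n]$ be a squarefree monomial ideal generated in degree $n-d$. For $d=2$, Ficarra, Moradi and Muta proved that the symbolic Rees algebra $\Rs(I)$ is generated in degrees $1,2,3,4$ and $6$. We extend their theorem to every $d$. If no minimal prime of $I$ has height $h$ with $3\le h\le d$, a condition which is empty for $d=2$, then the possible degrees of minimal generators of $\Rs(I)$ are exactly $1,\dots,2d$ and, for even $d$, also $2d+2$. None of these heights can be allowed without losing a bound independent of $n$. With no condition on the heights, we show that the largest possible degree $D(n,d)$ satisfies $D(n,d)^{1/n}=\Theta(\sqrt d\,)$, uniformly for $1\le d\le n-2$. In particular, the general bound of Herzog, Hibi and Trung is attained up to a factor exponential in $n$, already by edge ideals of graphs.
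\end{abstract}

\maketitle

\section{Introduction}

Squarefree monomial ideals of large degree are conveniently described by the variables that their generators omit. Let $S=K[x_1,\dots,x_n]$ be a polynomial ring over a field, and let $\Delta$ be a simplicial complex on $[n]$. We put
$$I_c(\Delta)=\Big(\prod_{i\in[n]\setminus F}x_i:\ F\in\Delta\Big).$$
The squarefree monomial ideals generated in degree $n-d$ are the ideals $I_c(\Delta)$ for which all facets of $\Delta$ have $d$ elements. The case $d=2$ gives the \emph{complementary edge ideals} of \cite{FM} and \cite{HQM}. For the regularity and the depth of their symbolic powers, see \cite{FMM2,HK}.

The symbolic Rees algebra $\Rs(I)=\bigoplus_{k\ge0}I^{(k)}t^k$ of a monomial ideal is finitely generated \cite{HHT}. We write $\Deg(I)$ for the set of $t$-degrees of its minimal generators over $S$, and $\gt(I)=\max\Deg(I)$ for its \emph{generation type}. Grifo and Seceleanu \cite[Section 3.2]{GS} pose the problem of bounding this number. For squarefree $I$, Herzog, Hibi and Trung \cite[Theorem 5.6]{HHT} proved
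\begin{equation}\label{HHTbound}
\gt(I)\le 2^{-n}(n+1)^{(n+3)/2}.
\end{equation}
They also showed that $\gt(I)\le2$ for cover ideals of graphs, that $\Deg(I)=[d+1]$ for the ideal generated by all squarefree monomials of degree $n-d\ge2$, and that $\gt(I)$ can exceed $n-1$. Dupont and Villarreal \cite{DV} gave edge ideals with generators of degree quadratic in $n$. More recently, Ficarra, Moradi and Muta \cite[Theorem 3.3]{FMM} found that
$$\Deg(I)\subseteq\{1,2,3,4,6\}$$
for all complementary edge ideals, whatever the number of variables.

In this paper we treat all values of $d$. Set
$$\mathcal{D}_d=\begin{cases}\{1,2,\dots,2d\},&\text{if $d$ is odd},\\ \{1,2,\dots,2d\}\cup\{2d+2\},&\text{if $d$ is even}.\end{cases}$$
Our first main result is the following.

\begin{intro-flag}
Let $1\le d<n$, and let $I\subset S$ be a squarefree monomial ideal generated in degrees at least $n-d$. Suppose that no minimal prime of $I$ has height $h$ with $3\le h\le d$. Then $\Deg(I)\subseteq\mathcal{D}_d$.
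\end{intro-flag}

For $d=2$ there is no condition on the heights, and we recover the theorem of \cite{FMM}, including the gap in degree $5$. For general $d$, the theorem applies to the complex of cliques with at most $d$ vertices of an arbitrary graph. Proposition~\ref{sharp} gives, for each $d$, one such ideal with $\Deg(I)=\mathcal{D}_d$. Theorem~\ref{top} describes the generators of the exceptional degree $2d+2$ in terms of the graph, which extends \cite[Theorem 3.5]{FMM}.

In Section~\ref{heights} we show that the condition on the heights cannot be weakened. Without it, every positive integer is the degree of a minimal generator for some ideal, as soon as $d\ge3$ (Proposition~\ref{all}). Allowing any one of the excluded heights already makes the generation type exponential in $n$ (Proposition~\ref{exponential}). This leads to the number
$$D(n,d)=\max\{\gt(I):\ I\subset S\text{ squarefree, generated in degree }n-d\}.$$
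Clearly $D(n,0)=D(n,n-1)=1$. Section~\ref{secgrowth} covers all remaining cases.

\begin{intro-growth}
For all $1\le d\le n-2$ we have
$$\big(2^{-10}\sqrt d\,\big)^n\le D(n,d)\le(n+1)(d+1)^{n/2}.$$
Moreover, $D(n,d)\le6$ if $d\le2$, and $D(n,d)\ge2^{n/8-4}$ if $d\ge3$.
\end{intro-growth}

Thus $D(n,d)^{1/n}$ lies between $2^{-10}\sqrt d$ and $3\sqrt d$; we do not determine the best constants. The case $d=n-2$ shows that edge ideals attain \eqref{HHTbound} up to a factor exponential in $n$. It also shows that a quadratic bound for edge ideals quoted in the literature cannot hold in general; see Remark~\ref{bahiano}.

Several ideas come from earlier work. The splitting of an exponent vector along a symmetric subset of $[k]$ is from \cite[Lemmas 3.1 and 3.2]{FMM}. We replace the case-by-case choice of that subset by a zero-sum argument, of the kind used for Davenport constants of intervals \cite{PT}. The upper bound in Theorem~\ref{growth} is a determinant estimate, as in \cite{HHT}. The lower bound adapts the triangular systems in the Walsh basis of H\aa stad \cite{Has} and of Alon and V\~u \cite{AV}, which we need in a sparse form that a graph can encode with few additional vertices.

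\section{Preliminaries}

In this section we fix notation and restate the problem in terms of integer vectors. General references are \cite{HH} and \cite[Section 4]{HHT}.

All ideals are nonzero and proper, $0\in\NN$, and $[0]=\emptyset$. For a vector $\ba$ and a set $N$ of indices we put $\ba(N)=\sum_{i\in N}a_i$, and $\one_N$ denotes the indicator vector of $N$. The complement of a graph $G$ is denoted by $G^c$.

A \emph{simplicial complex} $\Delta$ on $[n]$ is a nonempty family of proper subsets of $[n]$ which is closed under taking subsets. Singletons need not be faces. Every squarefree monomial ideal equals $I_c(\Delta)$ for a unique $\Delta$. By Alexander duality \cite[Section 1.5]{HH}, its minimal primes are the ideals $P_N=(x_i:i\in N)$, where $N$ runs over the minimal nonfaces of $\Delta$. Since $I_c(\Delta)^{(k)}=\bigcap_N P_N^k$, we have
$$\bx^{\ba}\in I_c(\Delta)^{(k)}\iff\ba(N)\ge k\ \text{ for every nonface $N$ of $\Delta$}.$$
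In this case $\ba\in\NN^n$ is called a \emph{$k$-cover}, and we also say that $(\ba,k)$ is a cover. A nonface $N$ is \emph{tight} if $\ba(N)=k$. A \emph{decomposition} of $(\ba,k)$ is an expression $(\ba,k)=(\bb,\ell)+(\bc,k-\ell)$ as a sum of two nonzero covers. For $k\ge1$, the monomial $\bx^{\ba}t^k$ is a minimal generator of $\Rs(I_c(\Delta))$ if and only if $(\ba,k)$ is indecomposable. The indecomposable $0$-covers are the unit vectors.

The following facts are immediate from the definitions.

\begin{enumerate}
\item[(F1)] A nonface which is tight for a sum of covers is tight for each summand. In particular, if every $i$ with $a_i>0$ lies in a tight nonface, then $0<\ell<k$ in every decomposition of $(\ba,k)$.
\item[(F2)] If $(\ba,k)$ is indecomposable and $k\ge1$, then every $i$ with $a_i>0$ lies in a tight minimal nonface. In particular, $a_i\le k$ for all $i$.
\item[(F3)] If $y$ is a new variable, then $\Deg(IS[y])=\Deg(yIS[y])=\Deg(I)$.
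\end{enumerate}

\section{Skeleta of flag complexes}

In this section we prove the first main theorem, describe the generators of degree $2d+2$, and show that all degrees in $\mathcal{D}_d$ occur.

Let $1\le d<n$. We call $\Delta$ \emph{$d$-flag} if its faces have at most $d$ elements and its minimal nonfaces have $1$, $2$ or $d+1$ elements. This says precisely that $I_c(\Delta)$ satisfies the hypotheses of Theorem~\ref{flag}. The basic example is the complex $\Delta_d(G)$ of cliques of a graph $G$ having at most $d$ vertices.

Let $\Delta$ be $d$-flag, and let $\ba$ be a $k$-cover with $a_1\le\dots\le a_n\le k$. For $s\in[k]$ and $X\subseteq[k]$ we put
$$\nu_s=|\{i\in[d+1]:a_i\ge s\}|,\qquad w(X)=\sum_{s\in X}(\nu_s-1),$$
and we define $\ba^X\in\NN^n$ by $a^X_i=|X\cap[a_i]|$. Then $\ba=\ba^X+\ba^{[k]\setminus X}$. Since $[d+1]$ is a nonface, $w([k])=\ba([d+1])-k\ge0$. We say that $X$ is \emph{symmetric} if it is invariant under $s\mapsto k+1-s$.

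We need two lemmas. The first one is the splitting method of \cite{FMM}.

\begin{lemma}\label{split}
Let $X\subseteq[k]$ be symmetric.
\begin{enumerate}
\item[\textup{(a)}] If $a_i+a_j\ge k$, then $a^X_i+a^X_j\ge|X|$.
\item[\textup{(b)}] If $w(X)\ge0$, then $\ba^X$ is an $|X|$-cover.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By symmetry, $a_j^X\ge|X\cap[k-a_i]|=|X\setminus[a_i]|=|X|-a_i^X$.

(b) If $\{i\}$ is a nonface, then $a_i=k$ and $a_i^X=|X|$. Nonfaces with two elements are handled by (a). The entries of $\ba^X$ are non-decreasing, so every set $N$ with $d+1$ elements satisfies
\[\ba^X(N)\ge\ba^X([d+1])=\sum_{s\in X}\nu_s=|X|+w(X)\ge|X|.\qedhere\]
\end{proof}

\begin{lemma}\label{shape}
Suppose that $(\ba,k)$ is indecomposable and $k\ge3$. Then one of the following holds.
\begin{enumerate}
\item[\textup{(i)}] $a_d\le1$ and $a_{d+1}\le k/2$.
\item[\textup{(ii)}] $a_{d+1}=2$, the numbers $\nu_1$ and $\nu_2$ are odd, and $k=\nu_1+\nu_2$.
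\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=\lceil k/2\rceil\ge2$, and give each $s\in[m]$ the weight $w_s=w(\{s,k+1-s\})$. The total weight is $w([k])\ge0$. By Lemma~\ref{split}(b),
\begin{equation}\label{nosplit}
\text{$[m]$ has no partition into two nonempty sets of weight $\ge0$.}
\end{equation}
Hence some $w_s$ is negative, and no nonempty proper subset of $[m]$ has weight zero.

The sequence $(\nu_s)$ is non-increasing. If $\nu_m\ge2$, then $w_s\ge\nu_s-2\ge0$ for all $s\in[m]$, which is impossible. So $\nu_m\le1$. If $a_{d+1}>k/2$, then $a_{d+1}\ge k+1-m$, so that $\nu_m=\nu_{k+1-m}=1$ and $w_m=0$, which is again impossible. Therefore $a_{d+1}\le k/2$. It follows that
$$w_s=\nu_s-2\ \text{ for } s\le k/2,\qquad w_m=-1\ \text{ if $k$ is odd}.$$

If $\nu_2\le1$, then (i) holds. Assume that $\nu_2\ge2$. Then $2\le k/2$ and $w_1\ge w_2>0$. Each negative weight is $-1$ or $-2$. Let $-M$ be their sum. We have $M>w_1$, since otherwise $\{2\}$ and its complement contradict \eqref{nosplit}.

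A list of $1$'s and $2$'s with sum $M$ has sublists of every even sum between $0$ and $M$, and of every sum between $0$ and $M$ if it contains a $1$. On the other hand, no collection of negative weights has sum $-w_1$ or $-w_2$, as this would give a proper subset of weight zero. Thus $w_1$ and $w_2$ are odd, and every negative weight is $-2$. In particular, $k$ is even.

Suppose that $M<w_1+w_2$. The index $1$ together with $(w_1-1)/2$ indices of weight $-2$ forms a set of weight $1$. Its complement contains $2$ and has weight at least $w_2-(M-w_1+1)\ge0$, against \eqref{nosplit}. So $M\ge w_1+w_2$. Then $1$, $2$ and $(w_1+w_2)/2$ indices of weight $-2$ form a set of weight zero, which must be all of $[m]$. Hence $\nu_3=0$ and $k=2m=4+w_1+w_2=\nu_1+\nu_2$, which gives (ii).
\end{proof}

\begin{thm}\label{flag}
Let $1\le d<n$, and let $I\subset S$ be a squarefree monomial ideal generated in degrees at least $n-d$. Suppose that no minimal prime of $I$ has height $h$ with $3\le h\le d$. Then $\Deg(I)\subseteq\mathcal{D}_d$.
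\end{thm}

\begin{proof}
Let $(\ba,k)$ be an indecomposable cover with $k\ge3$. By (F2), after relabeling we have $a_1\le\dots\le a_n\le k$, and Lemma~\ref{shape} applies. In case (i), $k\le\ba([d+1])\le d+k/2$, so $k\le2d$. In case (ii), $k$ is a sum of two odd numbers not exceeding $d+1$. Thus either $k\le2d$, or $d$ is even and $k=2d+2$.
\end{proof}

For instance, the bound $6$ persists when edges are replaced by triangles.

\begin{cor}
Let $G$ be a graph on $n\ge4$ vertices which contains a triangle, and let $I$ be generated by the monomials $\prod_{i\notin T}x_i$, where $T$ runs over the triangles of $G$. Then $\gt(I)\le6$.
\end{cor}

\begin{proof}
If all pairs in a $3$-element set lie in triangles, then that set is a triangle. So the complex generated by the triangles is $3$-flag.
\end{proof}

We call a clique $A$ of $G$ \emph{split-dominating} if there is a partition $A=A'\sqcup A''$ into nonempty sets such that every vertex outside $A$ is adjacent to all of $A'$ or to all of $A''$. For triangles this is the notion introduced in \cite{FMM}.

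\begin{thm}\label{top}
Let $G$ be a graph on $[n]$, let $d$ be even with $2\le d<n$, and let $k=2d+2$. For $\ba\in\NN^n$ put $A=\{i:a_i=2\}$ and $B=\{i:a_i=d+1\}$. Then $\bx^{\ba}t^k$ is a minimal generator of $\Rs(I_c(\Delta_d(G)))$ if and only if the following conditions hold.
\begin{enumerate}
\item[\textup{(a)}] All entries of $\ba$ are at least $2$, we have $a_i+a_j\ge k$ for all $\{i,j\}\in E(G^c)$, and every $i\notin A$ lies on an edge of $G^c$ for which equality holds.
\item[\textup{(b)}] The subgraph of $G^c$ induced on $B$ is not bipartite.
\item[\textup{(c)}] Either $|A|\ge d+2$, or $|A|=d+1$ and the clique $A$ is not split-dominating.
\end{enumerate}
\end{thm}

\begin{proof}
Notice that (a) implies that $A$ is a clique, that $a_i\le k-2$ for all $i$, and that $a_i=k-2$ whenever $i$ is joined to $A$ by an edge of $G^c$.

First let $(\ba,k)$ be an indecomposable cover. By Lemma~\ref{shape}, its $d+1$ smallest entries equal $2$. So $|A|\ge d+1$, and the tight sets with $d+1$ elements are contained in $A$. Now (a) follows from (F2).

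Suppose that (b) fails, and let $B=B'\sqcup B''$ be a bipartition. Put $b_i=\lfloor a_i/2\rfloor$ if $a_i<d+1$ or $i\in B'$, put $b_i=\lceil a_i/2\rceil$ otherwise, and let $\bc=\ba-\bb$. All entries of $\bb$ and $\bc$ are positive. For $\{i,j\}\in E(G^c)$ we have $\lfloor a_i/2\rfloor+\lfloor a_j/2\rfloor\ge d+1$, unless $a_i$ and $a_j$ are odd with sum $k$. In that case $a_i/2$ and $a_j/2$ are rounded in opposite directions. Hence $\bb$ and $\bc$ are $(d+1)$-covers, a contradiction.

Suppose that (c) fails, and let $A=A'\sqcup A''$ be a partition as in the definition. As $|A|=d+1$ is odd, we may assume that $\ell=|A'|$ is even. Let $C$ be the set of vertices joined to $A'$ by an edge of $G^c$, and let $X\subseteq[k]$ be the symmetric set with $X\cap[d+1]=\{3,\dots,\ell/2+2\}$. Put
$$\bb=\ba^X+\one_{A'}-\one_C,\qquad \bc=\ba^{[k]\setminus X}-\one_{A'}+\one_C.$$
The vector $\bb$ is $0$ on $A''$, is positive elsewhere, and is $\ell-1$ on $C$. The vector $\bc$ is $1$ on $A'$ and at least $2$ elsewhere. So $\bb(N)\ge\ell$ and $\bc(N)\ge k-\ell$ whenever $|N|=d+1$. An edge of $G^c$ which meets $C$ avoids $A''$, so its $\bb$-sum is at least $\ell$. An edge of $G^c$ which meets $A'$ has its other end in $C$, so its $\bc$-sum equals its $\ba^{[k]\setminus X}$-sum. Together with Lemma~\ref{split}(a), this shows that $\bb$ is an $\ell$-cover and $\bc$ is a $(k-\ell)$-cover, a contradiction.

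Conversely, assume (a), (b) and (c). Then $\ba$ is a $k$-cover, and every vertex lies in a tight nonface. Let $(\bb,\ell)$ be a summand in a decomposition. By (F1) we have $0<\ell<k$. By (b) there is an odd cycle of tight edges of $G^c$. On its vertices $2b_i=\ell$, so $\ell$ is even.

We claim that $\bb$ is constant on $A$. If $|A|\ge d+2$, this holds because all $(d+1)$-subsets of $A$ are tight. Let $|A|=d+1$. All edges of $G^c$ meeting $A$ are tight, so for each $i\notin A$ the vector $\bb$ is constant on the non-neighbors of $i$ in $A$. If $\bb$ were not constant on $A$, one of its level sets in $A$ and the rest of $A$ would show that $A$ is split-dominating. This proves the claim. Hence $d+1$ divides $\ell$, and so $k$ divides $\ell$, a contradiction.
\end{proof}

The next result shows that no element of $\mathcal{D}_d$ can be omitted.

\begin{prop}\label{sharp}
Let $d\ge1$ and $n=2d+4$. Let $G^c$ be the disjoint union of a star with $d$ leaves, a triangle, and $d$ isolated vertices. Then $I=I_c(\Delta_d(G))$ is generated in degree $n-d$, and $\Deg(I)=\mathcal{D}_d$.
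\end{prop}

\begin{proof}
Let $p$ be the center of the star, $L$ its set of leaves, $T$ the triangle, and $Z$ the set of isolated vertices of $G^c$. Every face extends to a face with $d$ elements by adding vertices of $Z$. So $I$ is generated in degree $n-d$. Clearly $1\in\Deg(I)$.

Let $2\le k\le2d$ and $\mu=\max\{1,k-d\}$, so that $\mu\le k/2$. Let $\ba$ be $1$ on $L$, $k-1$ on $p$, $(\mu,k-\mu,k-\mu)$ on $T$, and $k$ on $Z$. Any $d+1$ entries have sum at least $d+\mu\ge k$, so $\ba$ is a $k$-cover. Decrease the entries on $Z$ as long as $\ba$ remains a $k$-cover. Then every $i$ with $a_i>0$ lies in a tight nonface.

Suppose that $(\ba,k)=(\bb,\ell)+(\bc,k-\ell)$ is a decomposition, so that $0<\ell<k$. The edges of the star are tight, so $\bb$ and $\bc$ are constant on $L$, and we may assume that $\bb$ vanishes there. For $i\notin L$, the nonface $L\cup\{i\}$ gives $b_i\ge\ell$. A tight edge of $T$ now yields $\ell\ge2\ell$, a contradiction. Thus $k\in\Deg(I)$.

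Finally, if $d$ is even, Theorem~\ref{top} applies to the vector which is $2$ on $L\cup Z$, $2d$ on $p$, and $d+1$ on $T$. So $2d+2\in\Deg(I)$.
\end{proof}

\section{Minimal primes of intermediate height}\label{heights}

In this section we drop the condition on the heights. We first show that, for $d\ge3$, no restriction on the degrees remains.

\begin{prop}\label{all}
Let $d\ge3$ and $k\ge1$. For some $n$ there is a squarefree monomial ideal $I\subset S$ generated in degree $n-d$ with $k\in\Deg(I)$.
\end{prop}

\begin{proof}
By (F3) and Proposition~\ref{sharp}, we may assume that $d=3$ and $k\ge7$. Write $k=4m+r$ with $0\le r\le3$, and put $M=k-2m-1\ge m+1$. Let $\ba$ have $4-r$ entries equal to $m$, three entries equal to $y$ for each $m<y\le M$, and one entry equal to $k$. Let $\Delta$ consist of all sets with at most three elements, except the triples $N$ with $\ba(N)=k$. The vertex with entry $k$ lies in no such triple, so all facets have three elements. The four smallest entries of $\ba$ have sum $k$, so $\ba$ is a $k$-cover.

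Write $(\ba,k)$ as a sum of indecomposable covers, and let $(\bb,\ell)$ be a summand with $\ell>0$. For $m<y\le M$ we have $m<k-m-y\le M$, and the triples with entries $(m,y,k-m-y)$ are tight. Any two vertices with the same entry can be exchanged in such a triple. By (F1), we get $b_i=\beta(a_i)$ for some function $\beta$. For $m<y<M$, compare tight triples with entries
$$(m,\ y+1,\ k-m-1-y)\quad\text{and}\quad(m+1,\ y,\ k-m-1-y).$$
This gives $\beta(y+1)-\beta(y)=\beta(m+1)-\beta(m)$. So there are integers $u,v$ with $\beta(y)=uy+v$ for $m\le y\le M$. A tight triple gives $\ell=uk+3v$, and the four smallest entries give $\ell=uk+4v$. Hence $\ell=uk$, and so $\ell=k$.
\end{proof}

To obtain lower bounds in terms of $n$, we introduce the following notion. A nonempty family $\cN$ of subsets of a finite set $V$ is a \emph{$(d,R)$-system} if there are $\ba\in\QQ^V$ and a linear form $\varphi$ on $\QQ^V$ such that:
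\begin{enumerate}
\item[(S1)] $a_i\ge1/(d+1)$ for all $i\in V$, $\ba(N)=1$ for all $N\in\cN$, and $\varphi(\ba)\ne0$;
\item[(S2)] if $\bb\in\NN^V$, $\varphi(\bb)\ne0$, and $\bb(N)$ is the same for all $N\in\cN$, then some entry of $\bb$ is at least $R$.
\end{enumerate}
The \emph{width} of $\cN$ is the least cardinality of a family $\cP$ of subsets of $V$ such that every member of $\cN$ has the form $P\cup Q$ with $P,Q\in\cP$, not necessarily distinct.

\begin{lemma}\label{face}
Let $\cN$ be a $(d,R)$-system on $V\subseteq[n]$, and let $\Delta$ be a complex on $[n]$. Extend the vector $\ba$ of \textup{(S1)} to a vector in $\QQ_{\ge0}^n$, and let $k$ be the minimum of $\ba(N)$ over the nonfaces of $\Delta$. Suppose that every vector with equal sums on the nonfaces attaining this minimum also has equal sums on the members of $\cN$. Then $\gt(I_c(\Delta))\ge R$.
\end{lemma}

\begin{proof}
A positive multiple of $(\ba,k)$ is a cover. Write it as a sum of indecomposable covers. Some summand $(\bb,\ell)$ satisfies $\varphi(\bb|_V)\ne0$. By (F1) and (S2), $\bb$ has an entry at least $R$. By (F2), its entries are at most $\max\{\ell,1\}\le\gt(I_c(\Delta))$.
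\end{proof}

In the second case of the next proof, a set system is encoded by the heaviest independent sets of a graph. Encodings of this type are common in polyhedral combinatorics; see for instance \cite{FMPTW}.

\begin{lemma}\label{realize}
Let $\cN$ be a $(d,R)$-system of width $\omega$ on $V$. If $n\ge d+2$ and $n\ge|V|+3\omega$, then $D(n,d)\ge R$.
\end{lemma}

\begin{proof}
Let $\cP$ be a family with $\omega$ members, as in the definition of width.

\textbf{Case 1.} Suppose that $n-d\ge\omega$. Regard $V$ as a subset of $[n]$, and put $a_i=1$ for $i\notin V$. Let $\Delta$ be generated by the $d$-subsets of $[n]$ which contain no member of $\cN$. We claim that every set $W$ with $\ba(W)<1$ is a face. By (S1), $|W|\le d$ and $W$ contains no member of $\cN$. Since $\omega\le n-d\le n-|W|$, there is a set $U\subseteq[n]\setminus W$ with $n-d$ elements which meets every $P\in\cP$ not contained in $W$. Then $U$ meets every member of $\cN$. So $[n]\setminus U$ is a facet containing $W$, as claimed.

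Thus the members of $\cN$ are nonfaces of minimum $\ba$-sum. The ideal $I_c(\Delta)$ is generated in degree $n-d$, and Lemma~\ref{face} applies.

\textbf{Case 2.} Suppose that $n-d<\omega$. Let $\Gamma$ be the graph whose vertices are the elements of $V$, a vertex $u$, and two vertices $y_P,y'_P$ for each $P\in\cP$. Its edges are
\begin{itemize}
\item $\{y_P,y_Q\}$ and $\{y'_P,y'_Q\}$ for $P\ne Q$;
\item $\{y_P,y'_Q\}$ for $P\cup Q\notin\cN$;
\item $\{y_P,i\}$ and $\{y'_P,i\}$ for $i\in P$;
\item $\{u,i\}$ for $i\in V$.
\end{itemize}
Put $s=\ba(V)\ge1$. Extend $\ba$ by giving weight $s-1$ to $u$ and weight $1$ to each $y_P$ and $y'_P$. An independent set containing at most one of the vertices $y_P,y'_P$ has weight at most $s+1$. Any other independent set is contained in
\begin{equation}\label{indep}
\{y_P,y'_Q\}\cup(V\setminus N)\qquad\text{or}\qquad\{y_P,y'_Q,u\},
\end{equation}
for some $P,Q\in\cP$ with $N=P\cup Q\in\cN$. Both sets in \eqref{indep} are independent of weight $s+1$, so they have maximum weight.

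Write the edge ideal $I(\Gamma)$ as $I_c(\Delta)$. The nonfaces of $\Delta$ are the complements of the independent sets of $\Gamma$. So the complements of the sets \eqref{indep} are nonfaces of minimum weight. If $\bb$ has equal sums on them, then $\bb(N)=\bb(V)-b_u$ for all $N\in\cN$. By Lemma~\ref{face}, $\gt(I(\Gamma))\ge R$.

Multiply $I(\Gamma)$ by $n-d-2$ new variables. The resulting ideal is generated in degree $n-d$, and its ring has $|V|+2\omega+1+(n-d-2)\le|V|+3\omega\le n$ variables. The assertion follows from (F3).
\end{proof}

\begin{prop}\label{exponential}
Let $d\ge3$.
\begin{enumerate}
\item[\textup{(a)}] If $n\ge d+2$, then $D(n,d)\ge2^{n/8-4}$.
\item[\textup{(b)}] If $3\le h\le d$ and $n\ge2d+2$, there is a squarefree monomial ideal $I\subset S$ generated in degree $n-d$, whose minimal primes have height $h$ or $d+1$, such that $\gt(I)\ge2^{n/2-d-2}$.
\end{enumerate}
\end{prop}

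\begin{proof}
Let $3\le h\le d$ and $L\ge1$. Let $V$ consist of a set $W$ with $h-3$ elements and of vertices $p_j,p'_j$ for $0\le j\le L$. Let $\cN$ consist of the $2L$ sets
$$W\cup\{p_j,p'_j,p_{j+1}\},\qquad W\cup\{p_j,p'_j,p'_{j+1}\}\qquad(0\le j<L).$$
For a vector $\bb$ put $s_j=b_{p_j}+b_{p'_j}$ and $\varphi(\bb)=s_1-s_0$. Let $\ba$ be $1/h$ on $W$ and $1/h+(-2)^j\delta$ on $p_j$ and $p'_j$. Then (S1) holds for small rational $\delta>0$. If $\bb$ is as in (S2), then $2s_j+s_{j+1}$ does not depend on $j$. Hence $s_L-s_{L-1}=(-2)^{L-1}\varphi(\bb)$, and $\bb$ has an entry at least $2^{L-2}$. So $\cN$ is a $(d,2^{L-2})$-system, of width at most $2L$.

(a) We may assume that $n\ge32$. Apply Lemma~\ref{realize} with $h=3$ and $L=\lfloor(n-2)/8\rfloor\ge n/8-2$.

(b) Take $L=\lceil n/2\rceil-d$, so that $|V|=2L+h-1\le n-d$, and regard $V$ as a subset of $[n]$. Let $\Delta$ consist of the sets with at most $d$ elements which contain no member of $\cN$. Its minimal nonfaces have $h$ or $d+1$ elements. Its facets have $d$ elements, because at least $d$ vertices lie outside $V$. Put $a_i=1$ for $i\notin V$. Then $\ba(N)\ge1$ for all nonfaces, with equality on $\cN$, and Lemma~\ref{face} applies.
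\end{proof}

Theorem~\ref{flag} and Proposition~\ref{exponential}(b) give the following dichotomy.

\begin{cor}
Let $d\ge1$, and let $H\subseteq[d+1]$ contain $d+1$. Consider the squarefree monomial ideals in any number $n$ of variables which are generated in degree $n-d$ and whose minimal primes have heights in $H$. Their generation types are bounded if and only if $H\subseteq\{1,2,d+1\}$.
\end{cor}

\section{Growth of the generation type}\label{secgrowth}

In this section we prove the second main theorem. The system of Proposition~\ref{exponential} gains a constant factor per vertex. We now construct systems of small width which gain a factor of order $\sqrt d$ per vertex.

For $r\ge1$ and $\emptyset\ne A\subseteq[r]$, let $i_A=\min A$, and define two functions $\{\pm1\}^r\to\{\pm1\}$ by
$$\chi_A(\xi)=\prod_{i\in A}\xi_i,\qquad \psi_A(\xi)=\xi_{i_A}\Big(2\prod_{i\in A\setminus\{i_A\}}\frac{1+\xi_i}{2}-1\Big).$$
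The Walsh functions $\chi_A$ are pairwise orthogonal and have sum zero. Expanding the product, we see that
\begin{equation}\label{triangular}
\psi_A\in\theta_A\chi_A+\sum_{\emptyset\ne B\subsetneq A}\QQ\,\chi_B,\qquad\text{where }\theta_A=\min\{1,2^{2-|A|}\}.
\end{equation}
In particular, $\psi_A$ has sum zero. Moreover,
\begin{equation}\label{gain}
\sum_{\emptyset\ne A\subseteq[r]}\log_2\theta_A^{-1}\ \ge\ \sum_{A\subseteq[r]}(|A|-2)=2^{r-1}(r-4).
\end{equation}

We put $\kappa(r)=2\cdot4^r+49\cdot2^r$.

\begin{lemma}\label{walsh}
Let $L\ge1$, and let $r_1,\dots,r_L$ be positive integers with $2\cdot4^{r_i}\le d$. Then there is a $(d,R)$-system, of width $\omega$ on a set $V$, such that
$$|V|+3\omega\le\sum_{i=1}^L\kappa(r_i)\qquad\text{and}\qquad\log_2(dR)\ge\sum_{i=1}^L(r_i-5)\kappa(r_i).$$
\end{lemma}

\begin{proof}
For each $i\in[L]$ take a pair $Q_i,Q'_i$ of copies of $\{\pm1\}^{r_i}\times\{\pm1\}^{r_i}$. We call these $2L$ disjoint sets \emph{squares}, and denote their union by $V_0$. Each square has at most $d/2$ points. Functions are extended by zero outside their domains, and $\langle\ ,\ \rangle$ is the standard inner product.

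\textbf{Step 1.} We set up a triangular system. Order the nonempty subsets of $[r_i]$ by non-decreasing cardinality, and order the pairs $(A,B)$ of such subsets lexicographically. Replace each pair by the two consecutive \emph{items} $(Q_i,A,B)$ and $(Q'_i,A,B)$. Concatenating these lists for $i=1,\dots,L$ gives a list of $M$ items, in which consecutive items lie on different squares. If the $j$th item is $(Q,A,B)$, we put $\theta_j=\theta_A\theta_B$ and define functions on $Q$ by
$$f_j(\xi,\zeta)=\chi_A(\xi)\chi_B(\zeta),\qquad g_j(\xi,\zeta)=\psi_A(\xi)\psi_B(\zeta).$$
The $f_j$ are pairwise orthogonal, and $\theta_1=1$. By \eqref{triangular}, $g_j=\theta_jf_j+\sum_{e<j}\lambda_{j,e}f_e$ with $\lambda_{j,e}\in\QQ$.

For signs $\sigma_1,\dots,\sigma_{M-1}\in\{\pm1\}$, consider the equations
\begin{equation}\label{chain}
\langle f_j-\sigma_jg_{j+1},\bv\rangle=0\qquad(1\le j<M).
\end{equation}
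With $X_j=\langle f_j,\bv\rangle$, they read
$$\theta_{j+1}X_{j+1}=\sigma_jX_j-\sum_{e\le j}\lambda_{j+1,e}X_e.$$
By induction, they are equivalent to $X_j=p_j(\sigma_1,\dots,\sigma_{j-1})X_1$ for all $j$, where $p_j$ is a multilinear rational polynomial in which $\sigma_1\cdots\sigma_{j-1}$ has coefficient $(\theta_1\cdots\theta_j)^{-1}$. So the average of $\sigma_1\cdots\sigma_{M-1}p_M(\sigma)$ over all choices of signs equals
$$\Lambda=(\theta_1\cdots\theta_M)^{-1}.$$
We fix signs with $|p_M(\sigma)|\ge\Lambda$. Every solution of \eqref{chain} then satisfies $|X_M|\ge\Lambda|X_1|$. Since the $f_j$ are orthogonal, there is a solution $\bv_0$ in their rational span with $\langle f_1,\bv_0\rangle=1$.

\textbf{Step 2.} We express \eqref{chain} by a family of sets. Let $j<M$, let the $j$th and $(j+1)$th items be $(Q,A,B)$ and $(Q^*,A^*,B^*)$, and put $Y_j=Q\cup Q^*$. Define $\rho_j,\tau_j:Y_j\to\{\pm1\}$ by
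$$\big(\rho_j(\xi,\zeta),\tau_j(\xi,\zeta)\big)=\begin{cases}(\chi_A(\xi),\ \chi_B(\zeta)),&\text{on }Q,\\ (-\sigma_j\psi_{A^*}(\xi),\ \psi_{B^*}(\zeta)),&\text{on }Q^*.\end{cases}$$
Then $\rho_j\tau_j=f_j-\sigma_jg_{j+1}$. There are $2L-1$ distinct sets $Y_j$. For each of them add a new point $z(Y_j)$ to $V_0$, and call the resulting set $V$. Let $\cN$ consist of the sets
$$N_j^{\varepsilon,\eta}=\{z(Y_j)\}\cup\rho_j^{-1}(\varepsilon)\cup\tau_j^{-1}(\eta)\qquad(1\le j<M,\ \ \varepsilon,\eta\in\{\pm1\}).$$
For every $\bb\in\QQ^V$ we have
\begin{equation}\label{indicator}
\bb(N_j^{\varepsilon,\eta})=b_{z(Y_j)}+\tfrac14\big\langle 3\cdot\one_{Y_j}+\varepsilon\rho_j+\eta\tau_j-\varepsilon\eta\,\rho_j\tau_j,\ \bb\big\rangle.
\end{equation}

We claim that $\cN$ is a $(d,R)$-system with $R=\Lambda/d$ and $\varphi=\langle f_1,\cdot\rangle$. For a small rational $\delta>0$, define $\ba$ by
$$\ba|_{V_0}=\frac1d\one_{V_0}+\delta\bv_0,\qquad a_{z(Y_j)}=1-\frac{3|Y_j|}{4d}\ge\frac14.$$
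All entries are at least $1/(d+1)$, and $\varphi(\ba)=\delta$. The functions $\rho_j$, $\tau_j$ and $\rho_j\tau_j$ have sum zero. On each square, each of $\one_{Y_j}$, $\rho_j$ and $\tau_j$ depends on at most one of $\xi$ and $\zeta$. So these three functions are orthogonal to all $f_e$, and hence to $\bv_0$. Also $\langle\rho_j\tau_j,\bv_0\rangle=0$ by \eqref{chain}. Now \eqref{indicator} gives $\ba(N_j^{\varepsilon,\eta})=1$, which proves (S1).

Let $\bb$ be as in (S2). By \eqref{indicator},
$$\langle\rho_j\tau_j,\bb\rangle=-\sum_{\varepsilon,\eta}\varepsilon\eta\,\bb(N_j^{\varepsilon,\eta})=0,$$
so $\bb$ solves \eqref{chain}. Since $\varphi(\bb)$ is a nonzero integer, $|\langle f_M,\bb\rangle|\ge\Lambda$. As $f_M$ has fewer than $d$ nonzero values, all equal to $\pm1$, some entry of $\bb$ is at least $\Lambda/d$. This proves (S2).

\textbf{Step 3.} We check the two estimates. Each member of $\cN$ is the union of a set $\{z(Y_j)\}\cup\rho_j^{-1}(\varepsilon)$ and a set $\tau_j^{-1}(\eta)$. Fix $i$, put $r=r_i$ and $q=2^r$, and consider the items on $Q_i\cup Q'_i$ other than the last one. For an item on $Q_i$ we have $(A^*,B^*)=(A,B)$. For an item on $Q'_i$, the set $A^*$ is $A$ or its successor, and $B^*$ is the cyclic successor of $B$. Allowing for both values of $\sigma_j$, these items give at most $6(q-1)$ functions $\rho_j$ and $2(q-1)$ functions $\tau_j$. The last item gives at most two more functions. Since $Y_j$ is the support of $\rho_j$, each function accounts for two sets. So the $i$th pair of squares contributes at most $16q$ to $\omega$. It contributes at most $2q^2+2$ to $|V|$, and $2q^2+2+48q\le\kappa(r)$.

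By \eqref{gain}, its contribution to $\log_2\Lambda=\log_2(dR)$ is
$$4(q-1)\sum_{A\ne\emptyset}\log_2\theta_A^{-1}\ \ge\ 2q(q-1)(r-4).$$
Finally, for all $r\ge1$,
\[2q(q-1)(r-4)-(r-5)\kappa(r)=q\,(2^{r+1}-51r+253)>0.\qedhere\]
\end{proof}

\begin{thm}\label{growth}
For all $1\le d\le n-2$ we have
$$\big(2^{-10}\sqrt d\,\big)^n\le D(n,d)\le(n+1)(d+1)^{n/2}.$$
Moreover, $D(n,d)\le6$ if $d\le2$, and $D(n,d)\ge2^{n/8-4}$ if $d\ge3$.
\end{thm}

\begin{proof}
The last two assertions follow from Theorem~\ref{flag} and Proposition~\ref{exponential}(a).

For the upper bound, let $I_c(\Delta)$ be generated in degree $n-d$. The covers are the lattice points of the cone in $\mathbb{R}_{\ge0}^{n+1}$ defined by $\ba(N)\ge k$, where $N$ runs over the minimal nonfaces. These have at most $d+1$ elements. An extreme ray on which $k>0$ is spanned by a vector $(\ba,1)$, where $\ba$ solves a nonsingular $n\times n$ system with integer right-hand side, whose matrix is a $0/1$ matrix with at most $d+1$ ones in each row. By Cramer's rule and Hadamard's inequality, every extreme ray is therefore spanned by a cover with $k\le(d+1)^{n/2}$. By Carath\'eodory's theorem, an indecomposable cover is a nonnegative combination of at most $n+1$ of these covers. No coefficient exceeds $1$, since otherwise the corresponding cover could be split off. This proves the upper bound.

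For the lower bound we may assume that $d>2^{20}$. Let $r_0$ be the largest integer with $2\cdot4^{r_0}\le d$. Then $r_0\ge9$ and $2^{r_0}>\sqrt d/4$. We choose $r_1,\dots,r_L$ greedily: for $r=r_0,r_0-1,\dots,6$ in turn, we append as many terms equal to $r$ as the condition $\sum_{i\ge1}\kappa(r_i)\le n$ allows. Let $n_r$ be the value of this sum after the terms equal to $r$ have been appended. Then $n_r>n-\kappa(r)\ge n-3\cdot4^r$. Since $4^{r_0+1}\le2d\le2n$, we obtain
$$\sum_{i=1}^L(r_i-5)\kappa(r_i)=\sum_{r=6}^{r_0}n_r\ge(r_0-5)n-4^{r_0+1}\ge(r_0-7)n.$$
In particular $L\ge1$. Lemmas~\ref{walsh} and~\ref{realize} now give
\[D(n,d)\ge\frac{2^{(r_0-7)n}}{d}\ge2^{(r_0-8)n}\ge\big(2^{-10}\sqrt d\,\big)^n.\qedhere\]
\end{proof}

We end with the case $d=n-2$, where the ideals are edge ideals of graphs.

\begin{cor}
For every $n\ge3$ there is a graph $G$ on $[n]$ with
$$\gt(I(G))\ge\big(2^{-10}\sqrt{n-2}\,\big)^n.$$
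Hence, by \eqref{HHTbound}, the largest generation type in $n$ variables is $n^{n/2}2^{O(n)}$, both among edge ideals and among all squarefree monomial ideals.
\end{cor}

\begin{rem}\label{bahiano}
In \cite[Introduction]{HHT} and \cite[Section 3.2]{GS}, the bound $\gt(I)\le(n-1)(n-\height I)$ for edge ideals is quoted from \cite{Bah}. In the generality in which it is quoted, this bound cannot hold. Proposition~\ref{exponential}(a) suffices to see this: for $n=160$ and $d=158$ it gives an edge ideal with $\gt(I)\ge2^{16}>n^2$.
\end{rem}

\end{document}
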